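\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Gp}{\mathbf{Group}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[One involution suffices]{To recognize an inner automorphism,\\ watch one involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.\,M.~Bergman proved that if automorphisms are chosen functorially on all groups $H$ equipped with homomorphisms $G\to H$, then they are the conjugations by the images of a unique element of $G$. His proof analyzes reduced words in free products. We give a short proof that needs no free products and no words: the conjugating element is a coordinate of the image of the involution that switches the two factors of $G\times G$. The proof also covers endomorphisms, and works unchanged within finite groups and within solvable groups.

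We also prove Bergman's companion theorem on algebras over a field, using a square-zero extension and matrices in place of free extensions.
\end{abstract}
\maketitle

\section*{Overview.}

The main theorem of \cite{B}, its characterization of the inner automorphisms of groups, is proved in \S\ref{S.group}, along with its two supplements (Theorems~1 and~2 and Corollary~3 of that paper). The theorem on associative algebras, \cite[Theorem~6]{B}, is proved in \S\ref{S.ring}. These statements are all Bergman's. The proofs assume no result from \cite{B}, and nothing beyond elementary group theory and linear algebra.

In \S\ref{S.lit} we compare these proofs with earlier ones, and say which ingredients are borrowed. In \S\ref{S.concl} we note some smaller categories to which they apply.

\section{The case of groups.}\label{S.group}

Fix a group $G$. An element $s\in G$ acts by conjugation on every group $H$ that comes with a homomorphism $f:G\to H$, through the formula
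\begin{equation}\label{d.conj}
\beta_f(t)\ =\ f(s)\,t\,f(s)^{-1}\qquad(t\in H).
\end{equation}
These maps satisfy
\begin{equation}\label{d.coh}
\beta_{hf}\,h\ =\ h\,\beta_f\qquad
\text{for all homomorphisms }\ G\xrightarrow{\,f\,}H\xrightarrow{\,h\,}H'.
\end{equation}
Call a family of endomorphisms $\beta_f:H\to H$, one for each $f:G\to H$, a \emph{coherent system} on $G$ if it satisfies~\eqref{d.coh}. (The name in \cite{B} is \emph{extended inner endomorphism}, or \emph{extended inner automorphism} when all $\beta_f$ are invertible.)

Given a coherent system, where should one look for $s$? We shall use the wreath product
\[
W(H)\ =\ (H\times H)\rtimes\langle\tau\rangle,\qquad
\tau^2=1,\quad \tau\,(t,u)\,\tau^{-1}=(u,t),
\]
and map $G$ into the first factor only:
\[
f^+:G\to W(H),\qquad f^+(g)=(f(g),1).
\]
The system will turn out to fix the second factor. Since $\tau$ conjugates the second factor onto the first, the image of $\tau$ then determines everything.

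\begin{theorem}[Bergman]\label{T.group}
For every coherent system of automorphisms $(\beta_f)$ on a group $G$, there is exactly one $s\in G$ such that \eqref{d.conj} holds for all $f:G\to H$.

Consequently, the inner automorphisms of $G$ are precisely the components $\beta_{\id_G}$ of such systems.
\end{theorem}

\begin{proof}
On any group, write $\gamma$ for the member of the system indexed by the trivial homomorphism from $G$. By \eqref{d.coh}, these maps $\gamma$ commute with all group homomorphisms. Applying \eqref{d.coh} to the two projections $H\times H\to H$ and to the inclusion $H\times H\to W(H)$, we get
\begin{equation}\label{d.base}
\beta_{f^+}(t,u)\ =\ (\beta_f(t),\,\gamma(u))\qquad(t,u\in H).
\end{equation}

On the two-element group $\langle\tau\rangle$, the automorphism $\gamma$ is the identity. Every involution in every group is a homomorphic image of this $\tau$, so $\gamma$ fixes all involutions. But in $W(H)$,
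\begin{equation}\label{d.two}
(t,t^{-1})\ =\ \bigl((t,t^{-1})\,\tau\bigr)\cdot\tau
\end{equation}
is a product of two involutions. Hence $\gamma$ fixes it, and \eqref{d.base}, with $f$ trivial, gives $\gamma(t)=t$ for all $t\in H$.

The projection $W(G)\to\langle\tau\rangle$ kills $\id_G^+(G)$, so by \eqref{d.coh} it takes $\beta_{\id_G^+}(\tau)$ to $\gamma(\tau)=\tau$. Thus
\[
\beta_{\id_G^+}(\tau)\ =\ (s,s')\,\tau\qquad\text{for some }s,s'\in G.
\]
Any $f:G\to H$ induces a homomorphism $W(G)\to W(H)$, acting by $f$ on both coordinates and taking $\tau$ to $\tau$, so \eqref{d.coh} gives $\beta_{f^+}(\tau)=(f(s),f(s'))\,\tau$. Now apply $\beta_{f^+}$ to the relation
\begin{equation}\label{d.swap}
(t,1)\ =\ \tau\,(1,t)\,\tau^{-1}.
\end{equation}
By \eqref{d.base} the element $(1,t)$ is fixed, and we get
\[
(\beta_f(t),1)\ =\ (f(s),f(s'))\,(t,1)\,(f(s),f(s'))^{-1}.
\]
The first coordinate of this equation is \eqref{d.conj}.

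Finally, the system defined by an element $s$ takes $\tau\in W(G)$ to $(s,1)\,\tau\,(s,1)^{-1}=(s,s^{-1})\,\tau$, so it determines $s$. The last assertion follows on taking $f=\id_G$, since every $s\in G$ does define a coherent system.
\end{proof}

Invertibility entered only through the equation $\gamma(\tau)=\tau$ in the two-element group. For a coherent system of endomorphisms there is one other possibility, $\gamma(\tau)=1$. In that case $\gamma$ kills all involutions, so by \eqref{d.two} and \eqref{d.base} it kills every element of every group. Then $\beta_{f^+}$ kills $(1,t)$, hence also its conjugate $(t,1)$, and so $\beta_f(t)=1$ for all $f$ and $t$.

The trivial endomorphisms do form a coherent system $\varepsilon$, which is a zero element under composition. Also, composing the systems \eqref{d.conj} defined by $s_1$ and $s_2$ gives the one defined by $s_1s_2$. Since a coherent system is by definition an endomorphism of the forgetful functor $(G\downarrow\Gp)\to\Gp$, which takes $f:G\to H$ to $H$, we have

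\begin{corollary}[Bergman]\label{C.end}
A coherent system of endomorphisms on $G$ either is $\varepsilon$, or is given by \eqref{d.conj} for a unique $s\in G$. This identifies the endomorphism monoid of the forgetful functor $(G\downarrow\Gp)\to\Gp$ with $G$ with a zero adjoined, and its automorphism group with $G$.\qed
\end{corollary}

\section{The case of algebras over a field.}\label{S.ring}

Let $K$ be a field and $R$ a nonzero $K$-algebra. Algebras are associative and unital, homomorphisms preserve $1$, and $\otimes$ means $\otimes_K$. We identify $K$ with $K\cdot 1\subseteq R$. A coherent system on $R$ assigns to each algebra homomorphism $f:R\to S$ an algebra endomorphism $\beta_f$ of $S$, subject to \eqref{d.coh}. Fix such a system. We omit the subscript on $\beta$ when the map from $R$ is clear.

We first find its coefficients. Let $D=R\oplus(R\otimes R)$ be the extension of $R$ in which the bimodule $R\otimes R$ is an ideal of square zero. Put $x=1\otimes 1$, so that $a\,x\,b=a\otimes b$. The projection $D\to R$ kills $x$, so by coherence it kills $\beta(x)$. Hence
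\begin{equation}\label{d.tensor}
\beta(x)\ =\ \sum_{i=1}^n a_i\otimes b_i\qquad(a_i,b_i\in R).
\end{equation}
Take $n$ minimal. Then the $a_i$ are linearly independent, and so are the $b_i$, since a dependence would let us shorten the sum.

Given $f:R\to S$, put $w(t)=\sum_i f(a_i)\,t\,f(b_i)$ for $t\in S$. Map $R$ to $M_3(S)$ by $r\mapsto f(r)I$, and let $e_{pq}$ be the matrix units. For $p\neq q$ we have $e_{pq}^2=0$, so this map extends to a homomorphism $D\to M_3(S)$ taking $a\otimes b$ to $f(a)\,t\,f(b)\,e_{pq}$. Coherence gives
\[
\beta(t\,e_{pq})\ =\ w(t)\,e_{pq}\qquad(t\in S,\ p\neq q).
\]
Apply $\beta$ to the two identities
\[
t\,e_{13}=(t\,e_{12})\,e_{23},\qquad
t\,I=(t\,e_{12})\,e_{21}+(t\,e_{23})\,e_{32}+(t\,e_{31})\,e_{13}.
\]
The first gives $w(t)=w(t)\,w(1)$, and the second then gives $\beta(tI)=w(t)\,I$. On the other hand, $\beta(tI)=\beta_f(t)\,I$, by coherence for the diagonal map $S\to M_3(S)$. So
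\begin{equation}\label{d.formula}
\beta_f(t)\ =\ \sum_{i=1}^n f(a_i)\,t\,f(b_i)\qquad(t\in S).
\end{equation}
Taking $f=\id_R$ and $t=1$, we get $\sum_i a_ib_i=1$. In particular $n\geq1$.

To compute the products in the other order, take $S=\End_K(R)$, with $R$ acting by left multiplication. Here \eqref{d.formula} reads $\beta(t)(v)=\sum_i a_i\,t(b_iv)$ for $v\in R$. Linear functionals $R\to K\subseteq R$ are elements of this $S$. Choose functionals $\varphi_k$ with $\varphi_k(b_i)=\delta_{ik}$, so that $\beta(\varphi_k)(1)=a_k$. For any functional $\psi$, evaluating $\beta(\psi)\,\beta(\varphi_k)=\beta(\psi\varphi_k)$ at $1$ gives
\[
\sum_j a_j\,\psi(b_ja_k)\ =\ a_k\,\psi(1).
\]
By independence of the $a_j$, we have $\psi(b_ja_k)=\delta_{jk}\,\psi(1)$. As $\psi$ was arbitrary, we now know that
\begin{equation}\label{d.rels}
\sum_{i=1}^n a_ib_i=1,\qquad b_ja_k=\delta_{jk}\quad(1\leq j,k\leq n).
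\end{equation}
These equations say that the row $a=(a_i)$ and the column $b=(b_i)$ are mutually inverse homomorphisms between the right $R$-modules $R^n$ and $R$.

Conversely, let $(a,b)$ be any pair satisfying \eqref{d.rels}. For each $f:R\to S$, the map $(r_{ij})\mapsto\sum_{i,j}f(a_i)\,r_{ij}\,f(b_j)$ is then an algebra isomorphism $M_n(S)\to S$, with inverse $t\mapsto(f(b_i)\,t\,f(a_j))_{i,j}$. The map \eqref{d.formula} is the composite
\begin{equation}\label{d.comp}
S\ \xrightarrow{\ \mathrm{diag}\ }\ M_n(S)\ \xrightarrow{\ \cong\ }\ S.
\end{equation}
So \eqref{d.formula} defines a system of one-to-one endomorphisms, evidently coherent. For $S\neq0$, and in particular for $S=R$, the map \eqref{d.comp} is onto if and only if $n=1$, in which case $b_1=a_1^{-1}$.

When do two pairs $(a,b)$ and $(a',b')$ satisfying \eqref{d.rels}, of sizes $n$ and $n'$, give the same system? The system and the tensor \eqref{d.tensor} determine each other, so the condition is
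\begin{equation}\label{d.same}
\sum_i a_i\otimes b_i\ =\ \sum_j a'_j\otimes b'_j.
\end{equation}
The relations $b_ja_k=\delta_{jk}$ and $b'_ja'_k=\delta_{jk}$ make each of the four families linearly independent. Applying functionals dual to the $b'_j$ to the second factors in \eqref{d.same} puts each $a'_j$ in the span of the $a_i$. By symmetry the two spans agree, so $n=n'$ and $a'=aU$ for some $U\in\mathrm{GL}(n,K)$. For any such $U$, equation \eqref{d.same} with $a'=aU$ is equivalent to $b=Ub'$. We have proved

\begin{theorem}[Bergman]\label{T.ring}
Let $R$ be a nonzero algebra over a field $K$. The coherent systems of endomorphisms on $R$ are exactly the systems \eqref{d.formula}, equivalently \eqref{d.comp}, given by an integer $n\geq1$, a row $a$ and a column $b$ satisfying \eqref{d.rels}. Two such sets of data give the same system if and only if $n=n'$ and $(a',b')=(aU,\,U^{-1}b)$ for some $U\in\mathrm{GL}(n,K)$.

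The coherent systems of automorphisms are those with $n=1$. Each is conjugation by the images of a unit of $R$, unique up to a nonzero scalar, so they form a group isomorphic to $R^\times/K^\times$.\qed
\end{theorem}

\section{Earlier proofs, and borrowed ideas.}\label{S.lit}

Bergman's proof of Theorem~\ref{T.group} \cite[\S1]{B} represents a coherent system by an element $w(x)$ of the free product $G*\langle x\rangle$. It then solves the equation $w(x_0x_1)=w(x_0)\,w(x_1)$ in $G*\langle x_0\rangle*\langle x_1\rangle$, using the normal form theorem for free products and a comparison of the order of the letters on the two sides. Hofstra, Parker and Scott \cite{HPS} developed this method into a syntactic description of coherent systems of automorphisms for arbitrary algebraic theories.

The proof in \S\ref{S.group} keeps Bergman's idea of evaluating the system on one well-chosen element. It dispenses with the representation by a word, the normal form theorem, and the analysis of the word equation. Their place is taken by \eqref{d.two} and \eqref{d.swap}, both immediate from the multiplication rule of $W(H)$.

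Adjoining an element that switches two copies of an object is an old device, and the factorization \eqref{d.two} is folklore. The nearest precedent I know is in the appendix of \cite{B} itself. There an element switching the factors of $R\otimes R$ is used to move elements of $R$ into its centralizer, in order to show that inner endomorphisms of algebras are one-to-one. Garner \cite{G} also reads off conjugating data from a concrete test object, a coslice groupoid, in proving an analog of Theorem~\ref{T.group} for groupoids and comorphisms. His argument needs the system to be defined on groupoids with many objects, so it does not apply under the hypothesis of Theorem~\ref{T.group}. I have not seen that theorem proved by the argument of \S\ref{S.group}.

Another line of work drops coherence. Schupp \cite{S} showed that an automorphism of $G$ which extends to an automorphism of every overgroup is inner, and Pettet \cite{P} proved the analog for finite groups. Fournier-Facio \cite{FF} recently proved the corresponding statement for nontrivial endomorphisms, answering \cite[Question~5]{B}, by means of deep embedding theorems. These results have weaker hypotheses and much harder proofs, and we do not reprove them.

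For algebras the saving is more modest than for groups. The use of a tensor of minimal length, the interpretation \eqref{d.comp}, and the reduction of uniqueness to \eqref{d.same} all follow \cite[\S2]{B}. What has changed is the route to \eqref{d.formula} and \eqref{d.rels}. The free extensions $R\langle x\rangle$ and $R\langle x_0,x_1\rangle$, their decompositions into tensor powers, and the proof that $w(x)$ is homogeneous of degree~$1$ are no longer needed, since in $D$ the image of $x$ is linear from the start. Square-zero extensions and computations with matrix units are, of course, standard tools.

\section{Concluding remarks.}\label{S.concl}

Because our test objects are small, the proofs apply in categories that do not contain the free extensions. Coherent systems make sense in any full subcategory: one restricts $H$ and $H'$ in \eqref{d.coh} to lie in it. To determine $\beta_f$ for $f:G\to H$, we used only $H$, $H\times H$, $W(H)$, $W(G)$ and $\langle\tau\rangle$. Hence

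\begin{corollary}[to the proofs in \S\ref{S.group}]
Theorem~\ref{T.group} and Corollary~\ref{C.end} hold with $\Gp$ replaced by any full subcategory that contains $G$ and is closed under subgroups and under $H\mapsto W(H)$. In particular, they hold for finite groups, finite $2$-groups, solvable groups, and torsion groups.\qed
\end{corollary}

Some closure hypothesis is needed: on abelian groups, every power map $t\mapsto t^m$ gives a coherent system, as noted in \cite[\S5]{B}.

Likewise, $D$, $M_3(S)$ and $\End_K(R)$ are finite-dimensional when $R$ and $S$ are, so Theorem~\ref{T.ring} holds within the category of finite-dimensional $K$-algebras. There the isomorphism $M_n(R)\cong R$ forces $n=1$, so every coherent system of endomorphisms is conjugation by a unit.

\begin{thebibliography}{9}

\bibitem{B} G.\,M.~Bergman, \emph{An inner automorphism is only an inner automorphism, but an inner endomorphism can be something strange}, Publ. Mat. \textbf{56} (2012), 91--126. arXiv:1001.1391.

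\bibitem{FF} F.~Fournier-Facio, \emph{An improved characterisation of inner automorphisms of groups}, preprint, 2026. arXiv:2604.05728.

\bibitem{G} R.~Garner, \emph{Inner automorphisms of groupoids}, 2019. arXiv:1907.10378.

\bibitem{HPS} P.~Hofstra, J.~Parker and P.\,J.~Scott, \emph{Isotropy of algebraic theories}, Electron. Notes Theor. Comput. Sci. \textbf{341} (2018), 201--217.

\bibitem{P} M.\,R.~Pettet, \emph{On inner automorphisms of finite groups}, Proc. Amer. Math. Soc. \textbf{106} (1989), 87--90.

\bibitem{S} P.\,E.~Schupp, \emph{A characterization of inner automorphisms}, Proc. Amer. Math. Soc. \textbf{101} (1987), 226--228.

\end{thebibliography}

\end{document}
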